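\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\pp}{\mathbf p}

\begin{document}

\title[Exact degrees and uniform asymptotics]{Exact degrees and uniform asymptotics for the lower order terms in the moments of quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goulden, Huynh, Rishikesh and Rubinstein expressed the coefficients of the conjectured moment polynomials of $L(1/2,\chi_d)$ through polynomials $N_\lambda(k)$ of degree at most $2|\lambda|$. We give a cancellation-free formula for $N_\lambda$, and find its exact degree and leading coefficient. We then estimate, uniformly for large $k$, the first seven tenths of all the coefficients of the moment polynomial. They are positive, and they follow an explicit law involving the Bessel functions $I_0$ and $I_1$.
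\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the polynomials which, according to Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS}, govern the moments of quadratic Dirichlet $L$-functions at $s=1/2$. Our results are unconditional statements about these polynomials. We prove no case of the moment conjecture itself.

The leading coefficient was predicted by Keating and Snaith \cite{KS}. The others are given in \cite{CFKRS} only implicitly, by a multiple residue. For the Riemann zeta function they were made explicit in \cite{CFKRS2}. Dehaye \cite{D} recast those formulas using Schur functions, and announced that the same can be done for other families. For quadratic characters, explicit formulas were found by Goulden, Huynh, Rishikesh and Rubinstein \cite{GHRR}.

These formulas are sums over partitions with terms of both signs, and they do not reveal the size of a coefficient whose index grows with $k$. The closest result on that question that we know of is due to Hiary and Rubinstein \cite{HR}. For the zeta function, where the polynomial has degree $k^2$, they showed that the first $k^\gamma$ coefficients, for any $\gamma<1$, are asymptotically those of a power of a linear polynomial. They expected a corrected formula to hold beyond the first $k$ coefficients, and suggested treating other families. For quadratic characters we find this correction, and prove it for seventy percent of the coefficients.

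\subsection{The moment polynomials of $L(1/2,\chi_d)$}

Put $K=k(k+1)/2$. The conjecture states that $L(1/2,\chi_d)^k$ and $Q_\pm(k,\log|d|)$ have asymptotically the same average over the fundamental discriminants of sign $\pm$. In the form given in \cite[Section 2]{GHRR},
\begin{equation}\label{Q}
Q_\pm(k,x)=\sum_{r=0}^Kc_\pm(r,k)x^{K-r}=a_k\br{H(z)e^{x(z_1+\dots+z_k)/2}},
\end{equation}
where, with $\Delta$ the Vandermonde determinant,
\begin{equation}\label{res}
\br f=\frac{(-1)^{k(k-1)/2}}{k!\,(2\pi i)^k}\oint\!\cdots\!\oint f(z)\,
\frac{\Delta(z_1,\dots,z_k)\Delta(z_1^2,\dots,z_k^2)}{\prod_jz_j^{2k}}\,dz_1\cdots dz_k
\end{equation}
and
\begin{align*}
H(z)&=\frac1{a_k}\prod_pA_p\prod_jX_\pm(\tfrac12+z_j)^{-1/2}\prod_{i\le j}(z_i+z_j)\zeta(1+z_i+z_j),\\
A_p&=\frac{\prod_{i\le j}(1-p^{-1-z_i-z_j})}{1+1/p}
\Big(\frac12\sum_{\epsilon=\pm1}\prod_j(1-\epsilon p^{-1/2-z_j})^{-1}+\frac1p\Big).
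\end{align*}
Here $X_\pm(s)=\pi^{s-1/2}\Gamma(\frac{1-s+a}2)/\Gamma(\frac{s+a}2)$, with $a=0$ for $X_+$ and $a=1$ for $X_-$, and $a_k$ is chosen so that $H(0)=1$.

Expand $H=\sum_\lambda b^\pm_\lambda(k)m_\lambda(z)$ in monomial symmetric functions. The main theorem of \cite{GHRR} says that $c_\pm(0,k)=c(0,k)=2^{-K}a_k/\prod_{j\le k}(2j-1)!!$ and
\begin{equation}\label{old}
c_\pm(r,k)=c(0,k)\sum_{|\lambda|=r}b_\lambda^\pm(k)N_\lambda(k),
\end{equation}
with polynomials $N_\lambda$ of degree at most $2|\lambda|$, given there as signed sums of determinants.

To state our first result, we define polynomials $T_\mu(Y)$ indexed by partitions into odd parts. Let $T_\emptyset=1$, and remove a largest part $n$ by the rule
\begin{equation}\label{rec}
T_{(n,\mu)}=\mathbf 1_{n=1}\,YT_\mu+\sum_{\substack{i+j=n-1\\ i,j\ \mathrm{odd}}}T_{(i,j,\mu)}
+2\sum_l\mu_l\,T_{(\mu_1,\dots,\mu_l+n-1,\dots)},
\end{equation}
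the order of the parts being ignored. The coefficients of $T_\mu$ are non-negative integers.

\begin{theorem}\label{thmN}
Let $\lambda$ have $l\ge1$ parts, of which $o$ are odd and $m_j$ are equal to $j$. Then
\begin{equation}\label{Nformula}
N_\lambda(k)=\frac{(-1)^l}{m_1!\,m_2!\cdots}\sum_\pi T_{\lambda(\pi)}\big(-k(k+1)\big)\prod_{B\in\pi}(|B|-1)!.
\end{equation}
Here $\pi$ runs over the set partitions of $\{1,\dots,l\}$ for which every block sum $\lambda_B=\sum_{i\in B}\lambda_i$ is odd, and $\lambda(\pi)$ has the parts $\lambda_B$.

The polynomial $N_\lambda$ vanishes identically if and only if $o=0$. Otherwise its degree is exactly $|\lambda|+o$, and its leading coefficient is
\[
\frac{(-1)^{l+(|\lambda|+o)/2}}{m_1!\,m_2!\cdots}\sum_\pi\prod_{B\in\pi}(|B|-1)!\;\mathrm{Cat}_{(\lambda_B-1)/2},
\]
where $\mathrm{Cat}_j=\binom{2j}j/(j+1)$ and each block now contains exactly one odd part.
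\end{theorem}

Thus the bound $2|\lambda|$ is attained only for $\lambda=(1,\dots,1)$. As an example, $T_{(3,1)}=Y(Y+2)(Y+6)$ and $T_{(5,1)}+T_{(3,3)}=(3Y+40)T_{(3,1)}$. Hence
\[
N_{(3,2,1)}(k)=-(3k^2+3k-40)(k+3)(k+2)\cdots(k-2),
\]
in agreement with the table in \cite{GHRR}.

Our main result evaluates the whole sum \eqref{old} for large $k$. Let $\beta=2b^\pm_{(1)}(k)$, so that $c_\pm(1,k)=K\beta\,c(0,k)$. We shall see that $\beta=4k\log k+O(k)$. In terms of the modified Bessel functions, put
\[
\kappa(\alpha)=\frac{I_1(\alpha)}{I_0(\alpha)},\qquad
\xi(\alpha)=\frac{e^{-\alpha}}{I_0(\alpha)},\qquad
g(\alpha)=e^{-\alpha}\big(1+\kappa(\alpha)\big).
\]
Bessel's equation gives
\begin{equation}\label{ric}
\kappa'=1-\kappa/\alpha-\kappa^2,
\end{equation}
so $g$ decreases from $1$ to $0$ on $[0,\infty)$. For $0\le\rho<1$ define $\alpha_\rho\ge0$ by $g(\alpha_\rho)^2=1-\rho$, and let
\[
\Phi(\rho)=\int_0^\rho\log\frac{(1-t)\,\alpha_t}{t\,\xi(\alpha_t)}\,dt=\frac{\rho^2}8+\frac{13\rho^3}{288}+\cdots.
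\]

\begin{theorem}\label{thmC}
For all large $k$, and uniformly for $0\le r\le\frac7{10}K$, the coefficient $c_\pm(r,k)$ is positive and
\[
c_\pm(r,k)=c(0,k)\binom Kr\beta^r\exp\left(-K\Phi\Big(\frac rK\Big)+O\Big(\frac{1+r^2/k^2}{\log k}\Big)\right).
\]
\end{theorem}

If $r/k\to t$, the exponential tends to $e^{-t^2/4}$. So the binomial approximation of Hiary--Rubinstein type holds for $r=o(k)$ and fails at $r\asymp k$.

We deduce Theorem \ref{thmC} from an estimate for the polynomial itself. Let
\begin{equation}\label{W}
W(\alpha)=\int_0^{2\alpha}\frac{1-e^{-t}}t\,dt+\frac{e^{-2\alpha}}2\big(1+\kappa(\alpha)\big)\big(3+\kappa(\alpha)\big)-\frac32 .
\end{equation}
By \eqref{ric}, this function satisfies
\begin{equation}\label{Wprime}
W(0)=0,\qquad \alpha W'=1-g^2(1+\alpha+\alpha\kappa).
\end{equation}

\begin{theorem}\label{thmQ}
For all large $k$, and uniformly for complex $\alpha$ with $0<|\alpha|\le1$,
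\[
Q_\pm\Big(k,\frac{\beta\,\xi(\alpha)}\alpha\Big)=c(0,k)\Big(\frac\beta\alpha\Big)^K
\exp\left(KW(\alpha)+O\Big(\frac{K|\alpha|^2}{\log k}\Big)\right).
\]
All the zeros of $Q_\pm(k,x)$ lie in the disc $|x+\beta|<\frac32\beta$.
\end{theorem}

Since $\xi(1)=0.290\ldots$, this covers all real $x\ge1.2\,k\log k$. The function $\Phi$ is defined on all of $[0,1)$, and one would like to have Theorem \ref{thmC} for $r\le(1-\varepsilon)K$. We have neither proved nor disproved this.

Theorem \ref{thmN} is proved in Section \ref{secN}. In Section \ref{secH} we show that $\log H$ is close to a quadratic function of the power sums. In Section \ref{secT} we estimate \eqref{res} when $\log f$ is linear in the power sums. The critical point of the combined problem is found in closed form in Section \ref{secS}, and Theorems \ref{thmQ} and \ref{thmC} follow in Section \ref{secP}.

Several ingredients come from elsewhere. The recursion \eqref{rec} is equivalent to the Virasoro constraints for the generalized Brezin--Gross--Witten model, whose polynomial cases are the staircase Schur functions; see Alexandrov \cite{A}. The Catalan numbers can also be obtained from Biane's character asymptotics \cite{B}. The contour in Section \ref{secT} is chosen as in the method of Stahl and of Gonchar and Rakhmanov \cite{GR}. Related log-gases, with complex potentials or with many-body interactions, are studied in \cite{GKL} and \cite{BGK}.

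\subsection{Symmetric functions}

We follow the notation of \cite{M}, and put $\delta=(k,k-1,\dots,1)$. For $f=s_\lambda$, the product $f\Delta(z)$ is an alternant, and the residue \eqref{res} vanishes unless its exponents are $2k-1,2k-3,\dots,1$. Hence $\br f$ is the coefficient of $s_\delta$ in the Schur expansion of $f$. The hook formula gives $\br{e^{p_1}}=1/\prod_{j\le k}(2j-1)!!$, and the contribution of $m_\lambda$ to \eqref{Q} shows that
\begin{equation}\label{Nbr}
N_\lambda(k)=2^{|\lambda|}\br{m_\lambda e^{p_1}}/\br{e^{p_1}}.
\end{equation}

For $|\mu|=K$, the number $\br{p_\mu}$ is a value of the irreducible character indexed by $\delta$. All hooks of $\delta$ have odd length, so it vanishes if $\mu$ has an even part. We may therefore set $p_2=p_4=\dots=0$ inside $\br{\,\cdot\,}$. We regard $\br{\,\cdot\,}$ as a functional on holomorphic functions of $\pp=(p_1,p_3,\dots)$, which depends on finitely many Taylor coefficients.

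From now on, the index $n$ of $u_n$, $v_n$ and $q_n$ is odd. Let $\UU$ be the Hilbert space of odd series $u=\sum u_nz^n$, and $\PP$ the Hilbert space of sequences $q=(q_n)$, with
\[
\|u\|^2=\sum n\,1.1^{2n}|u_n|^2,\qquad \|q\|^2=\sum\frac{|q_n|^2}{n\,1.25^{2n}}.
\]
Under the pairing $u\cdot q=\sum u_nq_n$ we have inclusions $\UU^*\subset\PP$ and $\PP^*\subset\UU$, of norm at most $1$.

Orthogonality of characters gives $|\br{p_\mu}|\le z_\mu^{1/2}\le k^{l(\mu)}$, and $K$ has $e^{O(k)}$ partitions. Cauchy's estimate on the polydisc $|p_n|\le k$ therefore gives
\begin{equation}\label{crude}
|\br f|\le e^{O(k)}\sup_{\|\pp\|\le k}|f(\pp)|.
\end{equation}

For an odd series $v$, put $\tau(v)=\br{e^{v\cdot\pp}}$. This is $s_\delta$ under the specialization $\sum h_jz^j=e^{v(z)}$, so the Jacobi--Trudi identity gives
\begin{equation}\label{JT}
\tau(v)=\det(h_{2i-j})_{1\le i,j\le k}.
\end{equation}
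We also use the identity $2^k\tau(v)^2=\det(\tilde h_{k+1-i+j})_{1\le i,j\le k}$, where $\sum\tilde h_jz^j=e^{2v(z)}$. It combines $s_\delta=2^{-k}Q_\delta$ and $S_{((k+1)^k)}=2^{-k}Q_\delta^2$, where $Q_\delta$ is Schur's $Q$-function \cite[III.8, Examples 3 and 10]{M}. By Heine's formula it reads
\begin{equation}\label{heine}
2^k\tau(v)^2=\frac{\pm1}{k!\,(2\pi i)^k}\oint\!\cdots\!\oint\Delta(z)^2\prod_j\frac{e^{2v(z_j)}}{z_j^{2k+1}}\,dz_j .
\end{equation}

\section{The polynomials $N_\lambda(k)$}\label{secN}

\begin{lemma}\label{lemT}
If all parts of $\mu$ are odd, then for every $k\ge1$,
\[
T_\mu(-2K)=(-2)^{|\mu|}\br{p_\mu e^{p_1}}/\br{e^{p_1}}.
\]
The degree of $T_\mu$ is $(|\mu|+l(\mu))/2$, and its leading coefficient is $\prod_i\mathrm{Cat}_{(\mu_i-1)/2}$.
\end{lemma}

\begin{proof}
Let $I$ be the integrand of \eqref{res} and let $n$ be odd. The residue of $\sum_j\partial_j(z_j^nI)$ is zero. Hence $\br{\sum_jz_j^n\partial_jf+Ef}=0$, where
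\[
E=(n-2k)p_{n-1}+\sum_{i<j}\frac{z_i^n-z_j^n}{z_i-z_j}+2\sum_{i<j}\frac{z_i^{n+1}-z_j^{n+1}}{z_i^2-z_j^2},\qquad p_0=k.
\]
For $n=1$ we have $E=-K$. For $n\ge3$, modulo $p_2,p_4,\dots$, only the middle sum survives, and $E\equiv\frac12\sum p_ip_j$ over odd $i,j$ with $i+j=n-1$. Take $f=p_\mu e^{p_1}$, and note that $\sum_jz_j^n\partial_jp_m=mp_{m+n-1}$. After multiplication by $(-2)^{n+|\mu|}$, the identity becomes \eqref{rec} with $Y=-2K$. This proves the first claim by induction on the weight.

The other claims also follow by induction. The first two terms of \eqref{rec}, when present, have the asserted degree, and the last has degree one less. The recursion for the leading coefficients is therefore that of the Catalan numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
M\"obius inversion in the lattice of set partitions gives
\[
m_1!\,m_2!\cdots m_\lambda=\sum_\pi(-1)^{l-|\pi|}\prod_{B\in\pi}(|B|-1)!\,p_{\lambda_B}.
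\]
Insert this in \eqref{Nbr}. Only those $\pi$ with all $\lambda_B$ odd remain, and for them $|\pi|\equiv|\lambda|\pmod2$. Lemma \ref{lemT} now gives \eqref{Nformula}.

Each block must contain an odd part, so the sum is empty if $o=0$. If $o>0$, then $|\pi|\le o$, with equality exactly when each block contains one odd part, and such $\pi$ exist. The term of $\pi$ has degree $|\lambda|+|\pi|$ in $k$. The terms of top degree all have the same sign, and adding their leading coefficients completes the proof.
\end{proof}

\section{The arithmetic factor}\label{secH}

From here on $k$ is large, $|\alpha|\le1.01$, and estimates are uniform in $\alpha$. We often use the Borel--Carath\'eodory inequality: a bound for the real part of a holomorphic function on a ball also bounds its derivatives on a smaller ball.

For $q\in\PP$ put
\[
S_q(t)=1-\sum_n\frac{q_nt^n}{n!},\qquad
\Psi_\alpha(q)=\frac12\int_0^\alpha\frac{1-S_q(t)^2}t\,dt .
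\]
By Cauchy--Schwarz, $|S_q(t)-1|^2\le\|q\|^2\sum_{n\ \mathrm{odd}}n|1.25t|^{2n}/n!^2$. Hence
\begin{equation}\label{hess}
S_q(t)-1\ll\|q\|\,|t|e^{1.25|t|},\qquad
\|\nabla^2\Psi_\alpha\|\le\frac12\sum_{n\ \mathrm{odd}}\frac{|1.25\alpha|^{2n}}{n!^2}<0.86 .
\end{equation}

Let $\Lambda=2\log k+O(1)$. We write $H(\alpha z/\Lambda)$ in terms of the power sums of $z$, in the way specified in the next proof, and set the even ones to zero. Call the result $H_\alpha(\pp)$.

\begin{proposition}\label{propH}
Fix $C$. For large $k$, the function $H_\alpha(kq)$ is holomorphic for $\|q\|\le C$, and there
\begin{equation}\label{Hbound}
k^{-2}\log|H_\alpha(kq)|\le\Re\Psi_\alpha(q)+O(1/\log k).
\end{equation}
If moreover $|S_q(t)-1|\le\frac23$ for $|t|\le1.1$, then $H_\alpha(kq)\ne0$ and \eqref{Hbound} holds with equality.
\end{proposition}

\begin{proof}
The functions $\log(w\zeta(1+w))$ and $\log X_\pm(\frac12+w)$ are holomorphic and vanish at $w=0$. Use their Taylor series, and expand $\sum_{i\le j}(z_i+z_j)^m$ binomially into power sums. Since $p_0=k$ and $p_m\ll2^mk$, the zeta and gamma factors contribute $\exp(O(k^2/\Lambda))$.

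For the Euler product, note that $\sum_je^{-tz_j}$ becomes $kS_q(t)$. For a prime $p$ put
\[
t_p=\frac{\alpha\log p}\Lambda,\quad \sigma_m=kp^{-m/2}S_q(mt_p),\quad
\sigma_{\rm o}=\sum_{m\ \rm odd}\frac{\sigma_m}m,\quad \sigma_{\rm e}=\sum_{m\ \rm even}\frac{\sigma_m}m .
\]
Expanding the logarithms of the products in $A_p$ gives
\[
A_p=\Big(1+\frac1p\Big)^{-1}\exp\Big(-\sum_{m\ge1}\frac{\sigma_m^2}{2m}\Big)C_p,\qquad
C_p=\cosh\sigma_{\rm o}+\frac{e^{-\sigma_{\rm e}}}p .
\]
We must estimate $\prod_pA_p(q)/A_p(0)$. With $\eta=2/\Lambda$, \eqref{hess} gives $S_q(mt_p)\ll p^{m\eta}$ and $S_q(mt_p)-1\ll mp^{m\eta}\log p/\Lambda$.

For $p>k^2$, the number $\varepsilon_p=kp^{-1/2+\eta}$ is bounded. The quadratic terms in $A_p$ cancel, so $A_p=1+O(\varepsilon_p^4)$. Also $\sum_{p>k^2}\varepsilon_p^4\ll k^2/\log k$.

For $p\le k^2$ we have $\log|C_p|\le O(k/\sqrt p)$, and these bounds sum to $O(k^2/\log k)$. The exponential factors with $p\le k^2$ contribute to the logarithm
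\[
\frac{k^2}2\sum_{p\le k^2}\sum_{m\ge1}\frac{1-S_q(mt_p)^2}{mp^m}=k^2\Psi_\alpha(q)+O\Big(\frac{k^2}{\log k}\Big).
\]
Here the terms $m\ge2$ go into the error, and the terms $m=1$ are summed by parts using $\sum_{p\le y}(\log p)/p=\log y+O(1)$.

It remains to show, under the additional hypothesis, that $|C_p|\ge\frac12$ for $p\le k^{2.1}$. Since $\varepsilon_p=o(1)$ for larger $p$, this makes all the preceding estimates two-sided. It applies in particular to the denominators $A_p(0)$, so both assertions will follow.

For such $p$ we have $|t_p|\le1.1$ and
\[
\sigma_{\rm o}=kp^{-1/2}\big(S_q(t_p)+c_p+O(1/\Lambda)\big),\qquad c_p>0 .
\]
Thus $|\arg\sigma_{\rm o}|\le\pi/4$. As $|\cosh(x+iy)|^2=\cosh^2x-\sin^2y$, it follows that $|\cosh\sigma_{\rm o}|\ge1$. For $p\le k$ the same argument, with $2t_p$ in place of $t_p$, gives $\Re\sigma_{\rm e}>0$. For $p>k$ we have $\sigma_{\rm e}\ll1$. In both cases $|e^{-\sigma_{\rm e}}/p|\le\frac12$.
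\end{proof}

Take $\alpha=1$ and $\Lambda=2\log k$, and differentiate with respect to $q_1$ at $q=0$. This gives $b^\pm_{(1)}(k)/(k\Lambda)=1+O(1/\log k)$, that is, $\beta=4k\log k+O(k)$. From now on we take $\Lambda=\beta/(2k)$.

\section{A determinant of staircase shape}\label{secT}

We now estimate $\tau(kv)$. Call $v\in\UU$ \emph{admissible}, with endpoint $b$, where $0<|b|<1.05$, if there is an even holomorphic function $M$ on $|z|<1.1$ such that $M(0)=1$, $|M-1|<0.3$ on $|z|\le|b|$, and
\begin{equation}\label{y}
y(z):=\frac{M(z)}b\sqrt{1+\frac{b^2}{z^2}}=v'(z)+\sum_nq_nz^{-n-1}\qquad(|b|<|z|<1.1)
\end{equation}
for some sequence $q=q(v)$. For example, $v=z$ is admissible with $b=1$ and $M=1$.

Let $\mathcal C\subset\UU$ be a compact connected set containing $z$, all of whose members are admissible with endpoint $1$. Equation \eqref{y} says that $M$ is the regular part of $bv'(z)(1+b^2/z^2)^{-1/2}$. For fixed $v$, the condition $M(0)=1$ is thus one equation for $b$. At a point of $\mathcal C$ its derivative with respect to $b$ is
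\[
\frac1{2\pi i}\oint\frac{z^2v'(z)\,dz}{(z^2+1)^{3/2}}=\frac1{2\pi i}\oint\frac{zM(z)\,dz}{z^2+1}=M(i)\ne0 .
\]
So for small $\varepsilon$, every $v$ within distance $2\varepsilon$ of $\mathcal C$ is admissible with a unique endpoint near $1$, and $b$, $M$, $q$ depend holomorphically on $v$. Let $\VV$ be the $\varepsilon$-neighbourhood of $\mathcal C$.

\subsection{The contour}

We describe the construction for $b=1$. The general case follows by the substitution $z\mapsto bz$. On the closed unit disc put
\[
\chi(z)=i\exp\int_i^zM(t)\sqrt{1+t^2}\,\frac{dt}t,\qquad
\Omega=\{|z|<1:|\chi(z)|<1\},\qquad\Gamma=\partial\Omega .
\]
The function $\chi$ is odd, and its only zero is a simple one at $0$.

\begin{lemma}\label{eye}
The curve $\Gamma$ has bounded length. It consists of two analytic arcs that join $-i$ to $i$ and otherwise lie in the open right and left half-discs. The function $\chi$ maps $\Omega$ conformally onto the unit disc.
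\end{lemma}

\begin{proof}
We have $|\arg(z\chi'/\chi)|\le\pi/4+\arcsin0.3<\pi/2$. So $\chi$ is starlike and univalent, $|\chi|$ increases along radii, and its level curves cross the radii at angles bounded below. It suffices to show that $|\chi|>1$ on the unit circle, except at $\pm i$. By symmetry we may take $0\le\theta<\pi/2$. Then
\[
\log|\chi(e^{i\theta})|\ge\int_\theta^{\pi/2}\sqrt{2\cos t}\,\big(\sin\tfrac t2-0.3\big)\,dt .
\]
As $\theta$ grows, the right side first increases and then decreases to $0$. At $\theta=0$ it is at least $\sqrt2-\log(1+\sqrt2)-0.3\sqrt\pi>0$.
\end{proof}

Let $w(z)=\sqrt{1+z^2}$ on the complement of $[-i,i]$, with $w\sim z$ at infinity, so that $y=Mw/z$. Let $\phi$ be the odd primitive of $y$. Then $\phi-v=-\sum q_nz^{-n}/n$ extends holomorphically to the complement of $[-i,i]$. In the right half-disc $\phi'=\chi'/\chi$, and $\log\chi$ increases by $\pi i$ from $-i$ to $i$. Hence $\phi(i)=\pi i/2$ and $e^\phi=\chi$ there. In particular $\Re\phi=0$ on $\Gamma$.

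We define a holomorphic function on $\VV$ by
\[
\FF(v)=\tfrac12\big(v\cdot q(v)+\log\chi'(0)\big).
\]

\subsection{An upper bound}

\begin{lemma}\label{upper}
Uniformly for $v\in\VV$ and all $u\in\UU$,
\[
k^{-2}\log|\tau(kv+ku)|\le\Re\big(\FF(v)+u\cdot q(v)\big)+\tfrac12\|u\|^2+O(k^{-1}\log k).
\]
\end{lemma}

\begin{proof}
Let $U=\log|z|+\Re(\phi-v)$ outside $\Omega$, and $U=\log|z/\chi|-\Re v$ inside. On $\Gamma$ both expressions equal $\log|z|-\Re v$. Thus $U$ is Lipschitz, harmonic off $\Gamma$, and equal to $\log|z|+o(1)$ at infinity. It follows that $U(z)=\int\log|z-t|\,d\mu(t)$ for a real measure $\mu$ of mass $1$ and bounded density on $\Gamma$. The expansion at infinity gives $\int t^nd\mu=q_n$ for odd $n$. Therefore
\[
-\int U\,d\mu=\Re(v\cdot q)-U(0)=2\Re\FF(v).
\]

Take $\Gamma$ as the contour in \eqref{heine}. Given $z_1,\dots,z_k\in\Gamma$, let $\nu$ be the average of the uniform probability measures on the circles of radius $1/k$ about them. By subharmonicity, $k^{-2}$ times the logarithm of the modulus of the integrand is at most
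\[
\iint\log|z-t|\,d\nu\,d\nu-2\int U\,d\nu+2\Re\int u\,d\nu+O(k^{-1}\log k).
\]
With $\sigma=\nu-\mu$, the main term equals
\[
2\Re\big(\FF(v)+u\cdot q\big)+2\Re\int u\,d\sigma+\iint\log|z-t|\,d\sigma\,d\sigma .
\]
The measure $\sigma$ has mass zero and is supported in $|z|<1.1$. Sweeping it onto $|z|=1.1$ preserves its moments and does not increase its energy. So the double integral is at most $-\sum_{m\ge1}|\int z^md\sigma|^2/(m\,1.1^{2m})$. On completing the square, the last two terms add up to at most $\|u\|^2$.
\end{proof}

\subsection{Non-vanishing}

We compare with the case $v=z$, whose objects carry the subscript $0$. Thus $\chi_0=ze^{\sqrt{1+z^2}}/(1+\sqrt{1+z^2})$. Let $B(z)$ be $e^{kz}$ times the monic denominator of the $[k/k]$ Pad\'e approximant to $e^{2kz}$. That denominator is a Bessel polynomial, and
\begin{equation}\label{pade}
zB''-2kB'-k^2zB=0,\qquad B(z)-B(-z)=O(z^{2k+1}).
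\end{equation}
We use the classical fact that, as $k\to\infty$, the zeros of $B$ stay bounded and accumulate only on $\Gamma_0$; see \cite{SV} or \cite{DT}.

The functions $R_k=zB'/(kB)$ are therefore locally bounded outside $\overline\Omega_0$, with $R_k=z+1+O(1/z)$ at infinity. By \eqref{pade}, $(R_k-1)^2=1+z^2+(R_k-zR_k')/k$. Iterating this equation gives
\[
R_k=1+w+\frac{w+1}{2kw^2}+O(k^{-2}).
\]
Integrating from infinity, we find that, locally uniformly outside $\overline\Omega_0$,
\begin{equation}\label{D}
D_k(z):=z^{-k}e^{-k\phi_0(z)}B(z)\to D(z)=\sqrt{1-1/w},\qquad D(z)D(-z)=z/w .
\end{equation}

\begin{lemma}\label{nonzero}
For large $k$, the function $\tau(kv)$ has no zero in $\VV$.
\end{lemma}

\begin{proof}
Suppose that $\tau(kv_k)=0$ along a sequence of $k$. After rescaling and passing to a subsequence, all endpoints are $1$, and $v_k\to v$, $M_k\to M$ near the closed unit disc, where $|M-1|<0.3$. By \eqref{JT} there is a polynomial $P\ne0$ of degree less than $k$ such that $A=Pe^{kv_k}$ satisfies $A(z)-A(-z)=O(z^{2k+1})$.

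The odd conformal map $f=\chi_0^{-1}\circ\chi$ takes $\Omega$ onto $\Omega_0$. It continues conformally across the two open arcs of $\Gamma$. It also continues conformally across $\pm i$, which it fixes, because there $\log(\mp i\chi)$ and $\log(\mp i\chi_0)$ are $3/2$ powers of local coordinates. So $f$ is univalent near $\overline\Omega$. The same local formulas define maps $f_k\to f$ on a fixed neighbourhood of $\overline\Omega$. By continuation from the right arc, $e^{\phi_0\circ f_k}=e^{\phi_k}$ outside $\overline\Omega_k$.

In this neighbourhood choose a Jordan curve $\gamma=-\gamma$ surrounding $\overline\Omega$. The function
\[
Y_k(z)=z^{-k}P(z)e^{k(v_k-\phi_k)(z)}
\]
is holomorphic off $[-i,i]$ and vanishes at infinity. Normalize $P$ so that $\max_\gamma|Y_k|=1$, and put $X_k(z)=Y_k(z)D_k(-f_k(z))$. Then
\[
E_1:=\frac{A(z)B(-f_k)-A(-z)B(f_k)}{(-zf_k)^k}=X_k(z)-X_k(-z).
\]
The same quotient with $zB'/k$ in place of $B$ is
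\[
E_2=X_k(z)R_k(-f_k)-X_k(-z)R_k(f_k).
\]
The functions $A$, $B$ and $zB'$ are even modulo $z^{2k+1}$. Hence $E_1$ and $E_2$ are holomorphic inside $\gamma$ and vanish at $0$. They are bounded on $\gamma$, and so inside it, uniformly in $k$.

Between $\Gamma$ and $\gamma$ we have $R_k(f_k)-R_k(-f_k)\to2w(f)\neq0$. Solving for $X_k$ shows that the $Y_k$ are locally bounded there, and hence on the whole exterior of $\overline\Omega$. Along a subsequence $Y_k\to Y\not\equiv0$, and $E_1,E_2$ converge. Write $X,E_1,E_2$ for the limits. Then
\[
E_1=X(z)-X(-z),\qquad E_1-E_2=w(f)\big(X(z)+X(-z)\big),
\]
and by \eqref{D},
\[
4w(f(z))\,Y(z)Y(-z)=\frac{(E_1-E_2)^2-(1+f^2)E_1^2}{f}.
\]
The right side is holomorphic inside $\gamma$. So is $w(z)/w(f(z))$, since $(1+z^2)/(1+f^2)$ has no zeros or poles there. Thus $w(z)Y(z)Y(-z)$ is entire and $O(1/z)$ at infinity. This forces $Y\equiv0$, a contradiction.
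\end{proof}

\begin{proposition}\label{propT}
After halving $\varepsilon$, we have, uniformly on $\VV$,
\[
k^{-2}\log|\tau(kv)|=\Re\FF(v)+O(k^{-1}\log k),\qquad
\nabla\FF(v)=q(v),\qquad\|\nabla^2\FF(v)\|\le1 .
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{upper} and \ref{nonzero}, for a suitable $C$ the function
\[
\Re\FF(v)-k^{-2}\log|\tau(kv)|+Ck^{-1}\log k
\]
is non-negative and pluriharmonic on $\VV$. At $v=z$ we have $q_1=\frac12$ and $\chi_0'(0)=e/2$, so $\FF(z)=\frac34-\frac12\log2$. Also $\tau(kz)=k^K/\prod_{j\le k}(2j-1)!!$. By Stirling's formula the function is $O(k^{-1}\log k)$ at this point. Harnack's inequality, along chains of boundedly many balls, gives the first claim.

Now let $k\to\infty$ in Lemma \ref{upper}. For small $u$ we get
\[
\Re\FF(v+u)\le\Re\big(\FF(v)+u\cdot q(v)\big)+\tfrac12\|u\|^2,
\]
which gives the other two claims.
\end{proof}

\section{The critical point}\label{secS}

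We next solve the equations $q=\nabla\FF(v)$, $v=\xi z+\nabla\Psi_\alpha(q)$.

\begin{proposition}\label{propS}
For $|\alpha|\le1.01$ there is an admissible $v_\alpha$ with endpoint $1$, holomorphic in $\alpha$, such that $q_\alpha=q(v_\alpha)$ and $S=S_{q_\alpha}$ satisfy
\begin{equation}\label{self}
v_\alpha(z)=\xi(\alpha)z+\int_0^\alpha\sinh(tz)S(t)\frac{dt}t=\xi(\alpha)z+\nabla\Psi_\alpha(q_\alpha).
\end{equation}
Moreover $|S(t)-1|\le0.57|t|$ for $|t|\le1.1$, and
\begin{equation}\label{values}
S(\alpha)=g(\alpha),\qquad 2\xi(\alpha)\,(q_\alpha)_1=g(\alpha)^2 .
\end{equation}
Finally, $|\xi(\alpha)+\alpha-1|\le0.43$ for $|\alpha|\le1$.
\end{proposition}

\begin{proof}
\emph{Existence.} We first solve \eqref{self} with an unspecified constant $\ell$ in place of $\xi(\alpha)$. Let $M=\sum M_jz^{2j}$, with $M_0=1$ and $\sum_{j\ge1}|M_j|\le0.29$. By \eqref{y},
\[
q_{2m+1}=\sum_{j\ge0}\binom{1/2}{j+m+1}M_j .
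\]
So $|q_1|\le0.537$, and $|q_n|\le0.144$ for $n\ge3$. This gives $|S(t)-1|\le0.57|t|$ for $|t|\le1.1$. Apart from its linear term, \eqref{self} is equivalent to
\[
M_j=\sum_{i\ge0}\binom{-1/2}iV_{i+j}\quad(j\ge1),\qquad V_j=\int_0^\alpha\frac{t^{2j}}{(2j)!}S(t)\,dt .
\]
The right sides define an affine map of $(M_j)_{j\ge1}$. The $\ell^1$ norm of the image is at most
\[
\sum_{j\ge1}j|V_j|\le\frac{|\alpha|^2\sinh|\alpha|}2\Big(\frac13+\frac{0.57|\alpha|}4\Big)<0.2899 .
\]
An affine map taking a ball into a smaller concentric ball is a contraction. So there is a fixed point, holomorphic in $\alpha$, and $M$ is entire. The linear term gives
\[
\ell=\sum_{j\ge0}\binom{1/2}jM_j-\int_0^\alpha S(t)\,dt .
\]
Hence $|\ell+\alpha-1|\le0.145+0.285$ for $|\alpha|\le1$.

\emph{Evaluation.} By analyticity we may take $\alpha>0$. For $\Re z>1$ let
\[
h(z)=\int_\alpha^\infty e^{-tz}S(t)\,dt=e^{-\alpha z}\sum_{m\ge0}\frac{S^{(m)}(\alpha)}{z^{m+1}} .
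\]
The series converges for $|z|>1$, because the $q_n$ are bounded. By \eqref{y}, the Laplace transform of $S$ is $1/z-y+v'$. Since $v'=\ell+\int_0^\alpha\cosh(tz)S(t)\,dt$, we obtain
\begin{equation}\label{h}
h(z)=\ell+\frac{1-M(z)w}z+\int_0^\alpha\sinh(tz)S(t)\,dt .
\end{equation}
It follows that $z^2wh'(z)=F_1(z^2)+wF_2(z^2)$, with $F_1,F_2$ entire, $F_1(0)=1$ and $F_2(0)=-1$. As $z^2=w^2-1$, this shows that $w(w+1)h'$ is an entire function of $w$, equal to $-1$ at $w=-1$. By the series for $h$, it is $e^{-\alpha w}(-\alpha S(\alpha)w+O(1))$ at infinity. Liouville's theorem now gives
\begin{equation}\label{dh}
-dh=e^{-\alpha w}\Big(\alpha S(\alpha)+\frac{e^{-\alpha}}{w+1}\Big)\frac{dw}{\sqrt{w^2-1}} .
\end{equation}

We integrate \eqref{dh} along two paths. In each case the second term is integrated by parts, using $d\sqrt{(w-1)/(w+1)}=dw/((w+1)\sqrt{w^2-1})$. The integral around a large circle is zero, so
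\[
S(\alpha)I_0(\alpha)=e^{-\alpha}\big(I_0(\alpha)+I_1(\alpha)\big),
\]
that is, $S(\alpha)=g(\alpha)$. Along the positive axis, $h(0+)=\ell$ by \eqref{h}, and $h(+\infty)=0$. With the Bessel functions $K_0,K_1$ and the Wronskian $I_0K_1+I_1K_0=1/\alpha$, this gives
\[
\ell=\alpha gK_0+\alpha e^{-\alpha}(K_1-K_0)=e^{-\alpha}/I_0=\xi(\alpha).
\]

Lastly, the coefficient of $z^{-2}$ in $y^2=M^2(1+z^{-2})$ is $1$. By \eqref{y} and \eqref{self} it also equals $2\xi q_1-2\int_0^\alpha SS'\,dt=2\xi q_1+1-S(\alpha)^2$. This proves \eqref{values}.
\end{proof}

We take $\mathcal C=\{v_\alpha:|\alpha|\le1.01\}$ in Section \ref{secT}. It contains $z$, which corresponds to $\alpha=0$.

\section{Asymptotics of the moment polynomial}\label{secP}

\subsection{Values and zeros}

\begin{proof}[Proof of Theorem \ref{thmQ}]
Put $J(\alpha)=\br{H_\alpha e^{k\xi(\alpha)p_1}}$. Substituting $z\mapsto\alpha z/\Lambda$ in \eqref{Q}, where $\Lambda=\beta/(2k)$, gives
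\begin{equation}\label{QJ}
Q_\pm(k,\beta\xi/\alpha)=c(0,k)(\beta/\alpha)^KJ(\alpha)/J(0).
\end{equation}

\emph{Step 1: centering.} By Propositions \ref{propH}, \ref{propT} and \ref{propS}, the functions
\[
\Psi^{(k)}(q)=k^{-2}\log H_\alpha(kq),\qquad \FF^{(k)}(v)=k^{-2}\log\tau(kv)
\]
are holomorphic on balls of fixed radius about $q_\alpha$ and $v_\alpha$. Their first two derivatives differ from those of $\Psi_\alpha$ and $\FF$ by $O(1/\log k)$. By \eqref{hess}, the map
\[
q\mapsto\nabla\FF^{(k)}\big(\xi z+\nabla\Psi^{(k)}(q)\big)
\]
has Lipschitz constant at most $0.86+o(1)$ near $q_\alpha$. By \eqref{self}, it moves $q_\alpha$ by $O(1/\log k)$. So it has a fixed point $q^*=q_\alpha+O(1/\log k)$.

Put $u^*=\nabla\Psi^{(k)}(q^*)$ and $v^*=\xi z+u^*$, and define
\[
G(x)=\frac{H_\alpha(kq^*+x)}{H_\alpha(kq^*)}e^{-ku^*\cdot x},\qquad
\LL(f)=\frac{\br{f(\pp-kq^*)e^{kv^*\cdot\pp}}}{\tau(kv^*)}.
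\]
Then
\begin{equation}\label{factor}
J(\alpha)=H_\alpha(kq^*)\,e^{-k^2u^*\cdot q^*}\,\tau(kv^*)\,\LL(G).
\end{equation}
The moment generating function of $\LL$ is
\[
Z(u)=\frac{\tau(kv^*+u)}{\tau(kv^*)}e^{-ku\cdot q^*}.
\]
Neither $\log G$ nor $\log Z$ has a constant or linear term. For every fixed $C$ and all large $k$,
\begin{equation}\label{gauss}
|G(x)|\le e^{0.45\|x\|^2},\qquad|Z(u)|\le e^{0.55\|u\|^2}\qquad(\|x\|,\|u\|\le Ck).
\end{equation}
Indeed, for norms up to a small multiple of $k$ this follows from the bounds on the second derivatives. For larger norms, \eqref{Hbound} and Lemma \ref{upper} give the exponents $0.43\|x\|^2+o(k^2)$ and $0.5\|u\|^2+o(k^2)$.

\emph{Step 2: $|\LL(G)|\asymp1$.} Let $G_m$ and $Z_m$ be the homogeneous parts of degree $m$, each variable having degree $1$. Since $\|q^*\|<1$, \eqref{crude} gives $|\LL(f)|\le e^{O(k^2)}\sup_{\|x\|\le2k}|f(x)|$. Use \eqref{gauss} on $\|x\|\le4k$. It follows that $\LL(G)=\sum_m\LL(G_m)$ and $|\LL(G_m)|\le e^{O(k^2)}2^{-m}$. So for some absolute constant $C_1$, the terms with $m>C_1k^2$ contribute $o(1)$.

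For $1\le m\le C_1k^2$, Cauchy's estimate and \eqref{gauss} give
\[
|G_m(x)|\le(0.9e/m)^{m/2}\|x\|^m,\qquad|Z_m(u)|\le(1.1e/m)^{m/2}\|u\|^m .
\]
Let $\gamma_1,\gamma_3,\dots$ be independent standard complex Gaussian variables, and put
\[
\hat x_n=\sqrt n\,R^n\gamma_n,\qquad\hat u_n=\frac{\overline\gamma_n}{\sqrt n\,R^n},\qquad R^2=1.1\cdot1.25 .
\]
Then $\LL(G_m)=\mathbb E\,[G_m(\hat x)Z_m(\hat u)]$. This is immediate for monomials, and follows in general by truncation to finitely many variables and dominated convergence. Now $\|\hat x\|^2=\|\hat u\|^2=T$, where $T=\sum0.88^n|\gamma_n|^2$, and $\mathbb Ee^T=\prod(1-0.88^n)^{-1}<\infty$. Hence $\mathbb ET^m\ll m!$, and
\[
|\LL(G_m)|\ll0.99^{m/2}(e/m)^mm!\ll\sqrt m\;0.99^{m/2}.
\]
This bound is summable and independent of $k$.

Let $k\to\infty$ along any sequence for which $\alpha$ converges. On bounded sets, $G$ and $Z$ tend to $\exp(\frac12\nabla^2\Psi_\alpha(x,x))$ and $\exp(\frac12\nabla^2\FF(v_\alpha)(u,u))$. In the variables $\gamma_n$ and $\overline\gamma_n$, the two quadratic forms have trace class matrices $\mathsf A$ and $\mathsf B$ of norm less than $1$. By dominated convergence and the usual Gaussian integral,
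\[
\LL(G)\to\det(1-\mathsf A\mathsf B)^{-1/2}\neq0 .
\]
By compactness, $|\LL(G)|\asymp1$ uniformly in $\alpha$.

\emph{Step 3: the main term.} By \eqref{factor}, $J(\alpha)\ne0$ and
\[
k^{-2}\log|J(\alpha)|=\Re\mathcal W(\alpha)+O(1/\log k),
\]
where $\mathcal W(\alpha)$ is the value of $\Psi_\alpha(q)+\xi q_1-v\cdot q+\FF(v)$ at $(q_\alpha,v_\alpha)$. This is a stationary point in $q$ and $v$. Therefore, by \eqref{values} and \eqref{Wprime},
\[
\mathcal W'(\alpha)=\frac{1-g^2}{2\alpha}+\frac{\xi'g^2}{2\xi}=\frac12W'(\alpha).
\]

Write $J(\alpha)/J(0)=e^{KW_k(\alpha)}$, with $W_k(0)=0$. We have shown that $\Re(W_k-W)=O(1/\log k)$. By the definition of $\beta$, we have $Q_\pm(k,x)=c(0,k)(x+\beta)^K(1+O(x^{-2}))$ as $x\to\infty$. Since $\xi+\alpha=1+O(\alpha^2)$, this gives $W_k'(0)=0=W'(0)$. Hence
\begin{equation}\label{Wk}
W_k(\alpha)=W(\alpha)+O(|\alpha|^2/\log k)\qquad(|\alpha|\le1.005),
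\end{equation}
and the asymptotic formula follows from \eqref{QJ}.

Finally, let $|x/\beta+1|\ge\frac32$. On the unit circle $|\xi+\alpha|\le1.43$. By Rouch\'e's theorem, $x=\beta\xi(\alpha)/\alpha$ for some $0<|\alpha|<1$, so $Q_\pm(k,x)\ne0$.
\end{proof}

\subsection{The coefficients $c_\pm(r,k)$}

For $0\le\rho\le0.7$ put
\[
\GG(\alpha)=W(\alpha)+(1-\rho)\big(\alpha+\log I_0(\alpha)\big)-\rho\log\alpha .
\]

\begin{lemma}\label{circle}
For $0<b\le1$ and real $\theta$, we have $\GG(b)-\Re\GG(be^{i\theta})\ge b(1-\cos\theta)/12$.
\end{lemma}

\begin{proof}
Write $W=\sum w_n\alpha^n$ and $e^{-2\alpha}\kappa=\sum d_n\alpha^n$, where $n$ runs over all positive integers. By \eqref{W} and \eqref{ric},
\[
w_n=\Big(2-\frac1n\Big)\frac{(-2)^n}{n!}+d_n-\frac{n+2}2d_{n+1}.
\]
From
\[
\kappa=\frac\alpha2-\frac{\alpha^3}{16}+\frac{\alpha^5}{96}-\frac{11\alpha^7}{6144}+\frac{19\alpha^9}{61440}-\frac{473\alpha^{11}}{8847360}+\cdots
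\]
we get $w_1,\dots,w_5=0,\ \frac18,\ \frac5{72},\ -\frac1{32},\ -\frac1{75}$. To five decimal places,
\[
w_6,\dots,w_{10}=0.00485,\ \ 0.00318,\ \ -0.00090,\ \ -0.00067,\ \ 0.00016 .
\]

For the tail we use the zeros $\omega$ of $I_0$. They are purely imaginary, with $|\omega|>2.4$ and $\sum|\omega|^{-2}=\frac12$. The partial fraction expansion of $\kappa=I_0'/I_0$ gives
\[
d_n=\frac{(-2)^{n-1}}{2(n-1)!}-\sum_\omega\omega^{-n-1}\sum_{j=0}^{n-2}\frac{(-2\omega)^j}{j!}.
\]
The inner sum has modulus at most $1+|2\omega|^{n-1}/(n-1)!$. Hence
\[
|d_n|\le\frac{2^{n-1}}{(n-1)!}+\frac{2.4^{1-n}}2,\qquad
|w_n|\le(n+3)\frac{2^n}{n!}+\frac{n+7}4\,2.4^{-n}.
\]
Thus $\sum_{n\ge11}n^2|w_n|<0.19$. The sum of $n^2|w_n|$ over those $n\ge8$ with $w_n<0$ is therefore less than $0.31$.

Put $e_n=1-\cos n\theta$. Since $|I_0(\alpha)|\le I_0(|\alpha|)$, the quantity to be estimated is at least $0.3be_1+\sum w_nb^ne_n$. As $e_4\le4e_2$, the terms $n=2$ and $n=4$ have a non-negative sum. For $n=3j+l$, with $0\le l\le2$, the subadditivity of $|\sin|$ and Cauchy--Schwarz give $e_n\le n(je_3/3+le_1)$. So the negative terms with $n\ge5$ have total size at most
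\[
\Big(\frac1{45}+\frac{0.31}9\Big)b^3e_3+\Big(\frac2{15}+\frac{0.31}4\Big)be_1\le w_3b^3e_3+0.211\,be_1 .
\]
This leaves $0.089\,be_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $r\ge1$, $\rho=r/K$ and $\GG_k=\GG+W_k-W$. Substitute $x=\beta\xi(\alpha)/\alpha$ in Cauchy's formula for the coefficient. By \eqref{QJ}, for $0<b\le1$,
\begin{equation}\label{cauchy}
\frac{c_\pm(r,k)}{c(0,k)\beta^r}=\frac1{2\pi i}\oint_{|\alpha|=b}e^{K\GG_k(\alpha)}\,(1+\alpha+\alpha\kappa)\frac{d\alpha}\alpha .
\end{equation}

Suppose first that $r<\sqrt k$. If we replace $W_k$ by $\log(\xi+\alpha)$, which corresponds to the polynomial $(x+\beta)^K$, the integral becomes $\binom Kr$. Both functions are $O(|\alpha|^2)$. With $b=\rho$, the replacement changes the integral by
\[
O\big(K\rho^2(e/\rho)^r\big)\ll\frac{r^{5/2}}K\binom Kr .
\]
Since $K\Phi(\rho)\ll1/k$, the theorem follows in this range.

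Now let $r\ge\sqrt k$. By \eqref{Wprime}, $\alpha\GG'=(1-\rho-g^2)(1+\alpha+\alpha\kappa)$, so $\alpha_\rho$ is a critical point of $\GG$. We have $\alpha_\rho=\rho+O(\rho^2)$, and $\alpha_{0.7}<1$ because $g(1)^2=0.283\ldots$. The derivative of the critical value with respect to $\rho$ is $\log(\xi(\alpha_\rho)/\alpha_\rho)$. Hence
\[
\GG(\alpha_\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)-\Phi(\rho).
\]

The function $W_k$ has real Taylor coefficients. By \eqref{Wk}, Lemma \ref{circle} holds for $\GG_k$ with $13$ in place of $12$. In particular $(\alpha\partial_\alpha)^2\GG_k\ge\alpha/13$ on $(0,1]$. Consequently $\GG_k$ has a real critical point $b$ with
\[
b=\alpha_\rho\big(1+O(\rho/\log k)\big),\qquad\GG_k(b)=\GG(\alpha_\rho)+O(\rho^2/\log k).
\]
The second derivative of $\GG_k(be^{i\theta})$ at $\theta=0$ is $-\rho e^{O(\rho)}$, and the third derivative is $O(\rho)$. By Laplace's method, the integral in \eqref{cauchy} is positive and equals
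\[
(2\pi r)^{-1/2}\exp\big(K\GG_k(b)+O(\rho+r^{-1/2})\big).
\]
Stirling's formula for $\binom Kr$ completes the proof.
\end{proof}

\section{Quadratic twists and the remaining coefficients}

For the quadratic twists of an elliptic curve, the last section of \cite{GHRR} expresses the coefficients of the moment polynomial through the values $N_\lambda(k-1)$. Theorem \ref{thmN} therefore applies to that orthogonal family as well, with $k(k-1)$ in place of $k(k+1)$. Theorems \ref{thmC} and \ref{thmQ} would require an analogue of Proposition \ref{propH} for its Euler product, which we have not proved.

The fraction $7/10$ comes from the restriction $|\alpha|\le1.01$. That restriction is used in the existence part of Proposition \ref{propS} and in Lemma \ref{circle}. It is also used in \eqref{hess}, which makes the series in Step 2 converge. The bound in \eqref{hess} grows without limit with $\alpha$, so this argument cannot reach $r=(1-\varepsilon)K$. For the last three tenths of the coefficients, the location of the zeros gives only
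\[
|c_\pm(r,k)|\le c(0,k)\binom Kr\Big(\frac{5\beta}2\Big)^r .
\]

\end{document}
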